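\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
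\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\n}{\mathfrak n}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Ht}{\tilde H}

\title{Intersection cohomology of $\GL_n$ and $\SL_n$ character varieties with arbitrary monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the intersection Betti numbers of every $\GL_n$ and $\SL_n$ character variety of a punctured Riemann surface with monodromies in the closures of given conjugacy classes. The genus, the Jordan types and the eigenvalues are arbitrary. The case of $\GL_n$ with generic eigenvalues is a theorem of Ballandras. For $\GL_n$ the answer is still determined by the Hausel--Letellier--Rodriguez-Villegas kernel. For $\SL_n$ it involves one further Macdonald kernel for each divisor $m>1$ of $n$.
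\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g$ with $k\ge1$ marked points $p_1,\dots,p_k$. Conjugacy classes $\mathcal C_1,\dots,\mathcal C_k$ of $\GL_n(\C)$ define the character variety
\[
\Big\{(A_i,B_i,M_j)\in\GL_n^{2g}\times\prod_j\overline{\mathcal C}_j\ \Big|\ \prod_{i=1}^gA_iB_iA_i^{-1}B_i^{-1}\prod_{j=1}^kM_j=\mathrm{Id}\Big\}/\!/\GL_n .
\]
The classes are \emph{generic} if the product of their determinants is $1$ and, for $0<r<n$, no choice of $r$ eigenvalues from each class has product $1$. This forces all the local systems to be irreducible, and it excludes basic cases such as unipotent monodromies. We compute the intersection cohomology without this assumption.

\begin{notations}
For each $j$ fix distinct numbers $\sigma^j_1,\dots,\sigma^j_{l_j}\in\C^*$, and write $\sigma^j_i=\exp(-2\pi\sqrt{-1}\,\xi^j_i)$. A \emph{Jordan type} of rank $|\bmu|=n\ge1$ is a family $\bmu=(\mu^{j,i})$ of possibly empty partitions with $\sum_i|\mu^{j,i}|=n$ for all $j$. It defines classes $\mathcal C_j$ with Jordan blocks $\mu^{j,i}$ for the eigenvalue $\sigma^j_i$. Their character variety is denoted by $\M_\bmu$. Put
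\[
d_\bmu=n^2(2g-2)+2+\sum_j\dim\mathcal C_j,\qquad e(\bmu)=\sum_{j,i}|\mu^{j,i}|\,\xi^j_i .
\]
The product of the determinants is $1$ exactly when $e(\bmu)\in\Z$. Take an alphabet $X_j$ for each puncture and an alphabet $X_{j,i}$ for each eigenvalue. With a prime denoting transposition, put
\[
s_{\bmu'}=\prod_{j,i}s_{(\mu^{j,i})'}[X_j],\qquad S_{\bmu'}=\prod_{j,i}s_{(\mu^{j,i})'}[X_{j,i}].
\]
For a local system $L$ on a variety $Y$ let
\[
P(Y,L)=\sum_r\dim IH^r_c(Y,L)\,(-t)^r,\qquad P(Y)=P(Y,\C).
\]
\end{notations}

\subsection{State of the art}

\subsubsection{Generic conjugacy classes}
Hausel, Letellier and Rodriguez-Villegas \cite{HLV} defined a kernel $\HH^{HLV}_n(z,w)$ and conjectured that it gives the mixed Hodge polynomial for generic semisimple classes. Letellier \cite{Let} extended the conjecture to all Jordan types. Building on work of Schiffmann \cite{Sch}, Mellit \cite{Me2,Me3} obtained the Betti numbers in the semisimple case. Ballandras \cite{Bal} then proved that
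\begin{equation}\label{eq:generic}
P(\M_\bmu)=t^{d_\bmu}\big\langle s_{\bmu'},\HH_n^{HLV}(1,t)\big\rangle\qquad\text{for generic classes.}
\end{equation}

\subsubsection{Non-generic conjugacy classes}
For closed surfaces, Mauri \cite{Mau} treated rank two. For $\GL_n$ in any rank, the closed case follows from results of Davison--Hennecart--Schlegel Mejia \cite{DHS1} and Kinjo--Koseki \cite{KK}. With punctures, Scognamiglio \cite{Sco} computed the $E$-series of non-generic character stacks and conjectured their mixed Poincar\'e series. Fedorov--Soibelman--Soibelman \cite{FSS} computed the motivic classes of stacks of parabolic connections. Shu \cite{Shu} recently proved that the varieties $\M_\bmu$ are irreducible. For the additive analogues, the singular quiver varieties, intersection Betti numbers are determined in \cite{DHS2}.

\subsubsection{Fixed determinant}
An $\SL_n$ character variety has cohomology classes which do not come from $\GL_n$. For smooth moduli spaces they have been studied through mirror symmetry and endoscopy \cite{HT,GWZ,MS}, and in the parabolic case in \cite{GO,She}. Mauri's computation includes the singular $\SL_2$ character variety of a closed surface.

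\subsection{Intersection cohomology without genericity}

\subsubsection{Poincar\'e polynomial}
Call $\bmu$ \emph{simple} if some irreducible local system has its monodromies in the classes $\mathcal C_j$. For $g\ge2$ this just means $e(\bmu)\in\Z$. Indeed, $A_1$ and $B_1$ can be chosen to act irreducibly, and every element of $\SL_n(\C)$ is a commutator.

We collect the pairings in \eqref{eq:generic}, for generic and non-generic types alike, into one series:
\[
\BB=\sum_{\bmu\,:\,e(\bmu)\in\Z}\big\langle s_{\bmu'},\HH^{HLV}_{|\bmu|}(1,t)\big\rangle\,S_{\bmu'} .
\]

\begin{theorem}\label{th:GL}
For arbitrary eigenvalues and every simple Jordan type $\bmu$,
\[
P(\M_\bmu)=t^{d_\bmu}\big\langle S_{\bmu'},\,1-\Exp(-\BB)\big\rangle .
\]
\end{theorem}

Here $\Exp$ is the plethystic exponential. For generic classes only the linear term of $1-\Exp(-\BB)$ contributes, which gives \eqref{eq:generic}.

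\subsubsection{Twisted coefficients and the special linear group}
The functions $\det A_i$ and $\det B_i$ define a map $\M_\bmu\to(\C^*)^{2g}$. Throughout, $L$ is a rank one local system of finite order $m$ on this torus, and also denotes its pullbacks. In Definition \ref{def:kernel} we give explicit kernels $\HH_{m,n,e}(t)$, built from the Macdonald polynomials indexed by partitions whose parts are all divisible by $m$. Put
\[
\BB_m=\sum_{\bmu\,:\,e(\bmu)\in\Z}\big\langle s_{\bmu'},\HH_{m,|\bmu|,e(\bmu)}(t)\big\rangle\,S_{\bmu'} .
\]
We have $\BB_1=\BB$, so the next statement contains Theorem \ref{th:GL}.

\begin{theorem}\label{th:twisted}
For arbitrary eigenvalues and every simple Jordan type $\bmu$,
\[
P(\M_\bmu,L)=t^{d_\bmu}\big\langle S_{\bmu'},\,1-\Exp(-\BB_m)\big\rangle .
\]
\end{theorem}

In genus $0$ and $1$, the variety $\M_\bmu$ can be non-empty without $\bmu$ being simple. A \emph{decomposition} of $\bmu$ is a set of distinct simple types $\bmu_s$, with multiplicities $n_s\geq1$, such that the corresponding direct sum of classes at each $p_j$ lies in $\overline{\mathcal C}_j$.

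\begin{theorem}\label{th:general}
The variety $\M_\bmu$ is non-empty if and only if $\bmu$ has a decomposition. In that case exactly one decomposition maximizes $\sum_sn_sd_{\bmu_s}$, and for this one
\[
P(\M_\bmu,L)=\prod_sh_{n_s}\big[P(\M_{\bmu_s},L)\big].
\]
\end{theorem}

The list of simple types can itself be read from $\BB$, see Remark \ref{rem:simple}. These theorems therefore cover all conjugacy classes. When the classes lie in $\SL_n$, let $\M_\bmu^{\SL}\subset\M_\bmu$ be the locus where $\det A_i=\det B_i=1$.

\begin{corollary}\label{cor:SL}
For arbitrary conjugacy classes of $\SL_n(\C)$,
\[
P(\M_\bmu^{\SL})=\frac1{(t^2-t)^{2g}}\sum_{L^{\otimes n}\simeq\C}P(\M_\bmu,L).
\]
For each $m\mid n$, the sum has $m^{2g}\prod_{p\mid m}(1-p^{-2g})$ terms with $L$ of order $m$, where $p$ runs over primes. These terms are equal, and are given by Theorems \ref{th:twisted} and \ref{th:general}.
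\end{corollary}

Like \eqref{eq:generic}, these results concern Betti numbers. We do not determine the weight filtration on $IH^*_c(\M_\bmu)$.

\subsubsection{Ingredients of the proof}
Ballandras compares a resolution of $\M_\bmu$ with a generic semisimple character variety. Without genericity, that resolution becomes a singular stack of filtered local systems. The proof has three parts.
\begin{itemize}
\item We extract $IH_c^*(\M_\bmu,L)$ from the cohomology of these stacks. This rests on the structure theorem of \cite{DHS2} and on Borcherds' denominator formula. The latter was used in a similar way for quivers in \cite{BS,DHS2}.
\item We show that the cohomology of the stacks becomes pure under the Riemann--Hilbert correspondence. It can then be computed by counting indecomposable parabolic bundles, as in \cite{MoS,FSS}.
\item We extend the counts of Schiffmann and Mellit to bundles weighted by a character of their determinant. This produces the kernels $\HH_{m,n,e}$.
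\end{itemize}

\subsection{Plan}
Section \ref{s:background} defines the kernels and states two classical tools. Section \ref{s:betti} proves Theorem \ref{th:general} and relates intersection cohomology to filtered local systems. Section \ref{s:count} contains the count over finite fields and is independent of Section \ref{s:betti}. Section \ref{s:computation} proves purity, Theorem \ref{th:twisted} and Corollary \ref{cor:SL}.

\section{Geometric and combinatorial background}\label{s:background}

\subsection{Symmetric functions and kernels}
We follow \cite{Mac} for symmetric functions. The brackets $\langle\,,\rangle$ denote the product of the Hall pairings in all the alphabets. The $r$-th Adams operator raises $t$, $z$ and every variable of every alphabet to the power $r$. This defines the plethysms $h_r[\,\cdot\,]$, the exponential $\Exp=\sum_rh_r[\,\cdot\,]$ and its inverse $\Log$.

The arm and leg of a box are written $a$ and $l$. Modified Macdonald polynomials are normalized so that $\Ht_{(2)}[X;z,q]=s_2+zs_{11}$. We write $m\lambda=(m\lambda_1,m\lambda_2,\dots)$.

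\begin{definition}\label{def:kernel}
For a partition $\lambda$ put
\[
\mathcal H_{m,\lambda}=\prod_{\square\in\lambda}
\frac{(t^{2l+1}-z^{ma})^g\,(t^{2l+1}-z^{ma+m})^g\,\prod_{b=1}^{m-1}(t^{2l+1}-z^{ma+b})^{2g-2}}
{(t^{2l+2}-z^{ma})\,(t^{2l}-z^{ma+m})},
\]
and let $\Omega_m=\sum_\lambda\mathcal H_{m,\lambda}\prod_{j=1}^k\Ht_{m\lambda}[X_j;z,t^2]$. For $n\ge1$ and $e\in\Z$ define
\[
\HH_{m,n,e}(t)=(1-t^2)\sum_{\zeta^n=1}\ \Res_{z=\zeta}\ [\Log\Omega_m]_n\,\frac{dz}{z^{e+1}},
\]
where $[\ \ ]_n$ is the part of degree $n$ in each alphabet.
\end{definition}

To compare with the usual kernel, put
\[
N_\lambda(u)=\prod_{\square\in\lambda}(z^a-uq^{l+1})(z^{a+1}-u^{-1}q^l).
\]
The main theorem of \cite{Me1} states that
\[
(q-1)(1-z)\Log\sum_\lambda\frac{N_\lambda(u_1)\cdots N_\lambda(u_g)}{N_\lambda(1)}\prod_j\Ht_\lambda[X_j;z,q]
\]
has coefficients in $\Q[q,z,u_1^{\pm1},\dots,u_g^{\pm1}]$. Take $q=t^2$. The choice $u_i=t^{-1}$ gives $(t^2-1)(1-z)\Log\Omega_1$. The choice $u_i=(t\sqrt z)^{-1}$ gives, by definition, $\sum_n\HH_n^{HLV}(\sqrt z,t)$. The two choices agree at $z=1$. Hence $\HH_{1,n,e}(t)=\HH_n^{HLV}(1,t)$ and $\BB_1=\BB$.

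\subsection{Springer complexes}\label{ss:springer}
Let $\gamma$ be a composition of an integer $\nu$. Let $K_\gamma$ be the direct image of the constant sheaf under the map from $T^*(\GL_\nu/P_\gamma)$ to the nilpotent cone, in the $\GL_\nu$-equivariant derived category. We use two standard facts \cite{BM,CG}, which also hold for products of general linear groups.
\begin{enumerate}
\item[(S1)] $K_\gamma$ is a direct sum of direct summands of complexes $K_{(1^\nu)}[2r](r)$.
\item[(S2)] $\Hom(K_\gamma,K_{\gamma'}[r])=0$ for odd $r$.
\end{enumerate}
The group in (S2) is an odd equivariant Borel--Moore homology group of a Steinberg variety.

\subsection{The denominator formula}\label{ss:denominator}
Let $(a_{ij})$ be a finite symmetric integer matrix with $a_{ij}\le0$ for $i\ne j$. Suppose that each index is either \emph{real}, meaning $a_{ii}=2$, or \emph{imaginary}, meaning $a_{ii}\le0$. Take even or odd generators $e_i$, the real ones being even. Let $\n$ be the Lie superalgebra they generate subject to the Serre relations
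\[
(\operatorname{ad}e_i)^{1-a_{ij}}e_j=0\quad(i\text{ real},\ j\ne i),\qquad[e_i,e_j]=0\quad(a_{ij}=0).
\]
It is graded by the lattice with basis $(\alpha_i)$ and form $(\alpha_i,\alpha_j)=a_{ij}$. Let $W$ be generated by the reflections in the real $\alpha_i$. Let $\varrho$ be a Weyl vector, so that $(\varrho,\alpha_i)=a_{ii}/2$.

\begin{theorem}[Borcherds \cite{Bor}, Ray \cite{Ray}]\label{th:denominator}
One has
\[
\Big(\sum_\beta\dim U(\n)_\beta\,y^\beta\Big)^{-1}=\sum_{w\in W}\sum_\eta(-1)^{\ell(w)+h}\,y^{\varrho-w\varrho+w\eta}.
\]
Here $\eta=\alpha_{i_1}+\dots+\alpha_{i_h}$ runs over the sums of $h\ge0$ pairwise orthogonal imaginary simple roots, in which only odd isotropic roots may be repeated.
\end{theorem}

\section{Character varieties and filtered local systems}\label{s:betti}

\subsection{Reduction to simple Jordan types}
Varieties carry their reduced structure.

\begin{theorem}[Shu \cite{Shu}]\label{th:shu}
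For any genus and any conjugacy classes, $\M_\bmu$ is irreducible if it is non-empty.
\end{theorem}

The irreducible local systems with monodromies in the classes $\mathcal C_j$ form a smooth open subset of $\M_\bmu$ of dimension $d_\bmu$. If $\bmu$ is simple, this subset is therefore dense and $\dim\M_\bmu=d_\bmu$.

\begin{proof}[Proof of Theorem \ref{th:general}]
The points of $\M_\bmu$ are semisimple local systems. Sorting them by the Jordan types of their irreducible summands cuts $\M_\bmu$ into finitely many constructible pieces, one for each decomposition. The piece attached to $(\bmu_s,n_s)$ has dimension $\sum n_sd_{\bmu_s}$. By Theorem \ref{th:shu}, one piece is dense and all the others have smaller dimension.

For the dense piece, consider the direct sum map $\prod_s\Sym^{n_s}\M_{\bmu_s}\to\M_\bmu$. It is finite and dominant. It is injective on the dense open set where all the summands are irreducible, so it is birational. A finite birational map preserves intersection cohomology. Since $\det$ is multiplicative, $L$ pulls back to the product of the symmetric powers of $L$. The K\"unneth formula gives the result.
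\end{proof}

\subsection{Modules over a multiplicative preprojective algebra}\label{ss:modules}
Fix an integer $n$. Only Jordan types of rank at most $n$ will be considered.

\begin{notations}
For each $j$, list the eigenvalues $\sigma^j_i$, repeating each of them $n$ times consecutively. Call this list $(\sigma_{j,b})_{1\le b\le nl_j}$, and let $(\xi_{j,b})$ be the corresponding list of exponents. We keep $n$ variables in each alphabet $X_{j,i}$, and list them in the same order as $(x_{j,b})$.
\end{notations}

\begin{definition}
A \emph{module} consists of a representation $(V;A_i,B_i,M_j)$ of the fundamental group of the punctured surface, and of one \emph{leg} for each $j$. A leg is a sequence of spaces $V_{j,0}=V,V_{j,1},\dots,V_{j,nl_j}=0$ with endomorphisms $M_{j,b}$, where $M_{j,0}=M_j$, and with maps $\phi_{j,b}:V_{j,b-1}\to V_{j,b}$ and $\psi_{j,b}:V_{j,b}\to V_{j,b-1}$ such that
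\[
\psi_{j,b}\phi_{j,b}=M_{j,b-1}-\sigma_{j,b},\qquad\phi_{j,b}\psi_{j,b}=M_{j,b}-\sigma_{j,b}.
\]
The \emph{class} $\gamma$ of the module is given by $\gamma_{j,b}=\dim V_{j,b-1}-\dim V_{j,b}$, and its rank is $|\gamma|=\dim V$. We write $x^\gamma=\prod x_{j,b}^{\gamma_{j,b}}$.
\end{definition}

After rescaling the $\phi_{j,b}$, these are modules over a multiplicative preprojective algebra of a star-shaped quiver with $g$ loops at the centre \cite[\S8]{CBS}, \cite[\S2]{Shu}. They form the Serre subcategory on which the $g$ loops $a_i$ are invertible, through $A_i=a_i$ and $B_i=a_i^{-1}+a_i^*$. The class is equivalent to the dimension vector, and the symmetric Euler form of the quiver becomes
\[
(\gamma,\gamma')=(2-2g-k)|\gamma||\gamma'|+\sum_{j,b}\gamma_{j,b}\gamma'_{j,b}.
\]
For non-isomorphic simple modules this number is $-\dim\Ext^1\le0$.

The maps $\phi$ and $\psi$ commute with the $M_{j,b}$. Moreover $\phi_{j,b}$ is bijective on the generalized eigenspaces for eigenvalues other than $\sigma_{j,b}$. So $\gamma$ determines the characteristic polynomials of all the $M_{j,b}$. The kernels of the composites $\psi_{j,1}\cdots\psi_{j,b}$ form a submodule $T$ of rank zero, and the maps $\psi$ are injective on the quotient by $T$.

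For a Jordan type $\bmu$, let $\gamma(\bmu)$ be the class whose $n$ entries attached to $\sigma^j_i$ are the parts of $(\mu^{j,i})'$, padded with zeros. Then $d_\bmu=2-(\gamma(\bmu),\gamma(\bmu))$. Let $\mathfrak M_\gamma$ be the stack of modules of class $\gamma$, and $\mathrm{JH}:\mathfrak M_\gamma\to\mathcal Q_\gamma$ the map to the affine quotient. Let $\mathcal S_\gamma\subset\mathcal Q_\gamma$ be the closure of the locus of simple modules.

\begin{lemma}\label{lem:simples}
The simple modules of rank zero are the one-dimensional modules at the vertices $(j,b)$ with $\sigma_{j,b}=\sigma_{j,b+1}$. The classes of the simple modules of rank between $1$ and $n$ are the $\gamma(\bmu)$ with $\bmu$ simple. For these, $\mathcal S_{\gamma(\bmu)}\simeq\M_\bmu$.
\end{lemma}

\begin{proof}
A simple module of rank zero lives on one leg, and $(M_{j,b})_b$ acts on it by a scalar $\sigma$. We have $V_{j,b-1}\simeq V_{j,b}$ whenever $\sigma_{j,b}\ne\sigma$. So $V_{j,b}=0$ unless $\sigma_{j,b}=\sigma_{j,b+1}=\sigma$. What remains is a simple module over a preprojective algebra of type $A$, and these are one-dimensional.

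A simple module of positive rank has $T=0$ and is generated by $V$. Hence $V_{j,b}$ is the image of $\prod_{b'\le b}(M_j-\sigma_{j,b'})$, and $V$ is irreducible. Conversely, these images turn an irreducible $V$ of type $\bmu$ into a simple module of class $\gamma(\bmu)$.

Functions on $\mathcal Q_\gamma$ are generated by traces along closed paths. By the relations, such a trace is either constant or a combination of traces of words in the $A_i^{\pm1},B_i^{\pm1},M_j^{\pm1}$. So forgetting the legs embeds $\mathcal Q_\gamma$ as a closed subvariety of the variety of all semisimple local systems. The image of $\mathcal S_{\gamma(\bmu)}$ is $\M_\bmu$, by Theorem \ref{th:shu}.
\end{proof}

\subsection{The Lie superalgebra generated by intersection cohomology}
Direct sum makes $\bigsqcup\mathcal Q_\gamma$ a commutative monoid with finite multiplication maps. Perverse sheaves on it therefore have a symmetric convolution product. For $h\geq 2$ let $\Delta_h$ be the map $S\mapsto S^{\oplus h}$.

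\begin{theorem}[Davison--Hennecart--Schlegel Mejia \cite{DHS2}]\label{th:DHS}
Let $\mathcal N$ be the Lie algebra in perverse sheaves generated by all the $\mathcal{IC}(\mathcal S_\gamma)$, and by the $\Delta_{h*}\mathcal{IC}(\mathcal S_\gamma)$ with $(\gamma,\gamma)=0$ and $h\ge2$, subject to the Serre relations for the form $(\,,)$. Then
\[
\bigoplus_\gamma\mathrm{JH}_*\mathbb D\Q_{\mathfrak M_\gamma}[(\gamma,\gamma)]\simeq\Sym\big(\mathcal N\otimes H^*(B\C^*)\big).
\]
\end{theorem}

This is Theorem 1.1 of \cite{DHS2} together with the relative PBW isomorphism of that paper, restricted to our open Serre subcategory. Multiplicative preprojective algebras are among the cases treated there. Their Calabi--Yau structure is constructed in \cite{BCS}.

Since $\det$ is a morphism of monoids, the functor $H^*(-\otimes L^{-1})$ is symmetric monoidal. The perverse sheaves in the presentation of $\mathcal N$ are semisimple, so this functor preserves the presentation. Thus $\n=H^*(\mathcal N\otimes L^{-1})$ is a Lie superalgebra as in \S\ref{ss:denominator}. Its generators $e_i$ form bases of the twisted cohomology of the generators of $\mathcal N$. If $e_i$ has class $\gamma_i$, then $a_{ij}=(\gamma_i,\gamma_j)$. The real generators correspond to the rigid simple modules and have degree zero. Only finitely many generators affect any given class.

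Put $\ch\n=\sum\dim\n^r_\gamma\,(-t)^{-r}x^\gamma$. For a stack $\mathfrak X$, let
\[
Q(\mathfrak X)=\sum_r\dim H^r_c(\mathfrak X,L)\,(-t)^r .
\]
By Verdier duality, Theorem \ref{th:DHS} gives
\begin{equation}\label{eq:PBW}
\sum_\gamma t^{(\gamma,\gamma)}Q(\mathfrak M_\gamma)\,x^\gamma=\Exp\Big(\frac{\ch\n}{1-t^{-2}}\Big).
\end{equation}

\begin{proposition}\label{prop:coefficient}
Let $\bmu$ be simple and $\gamma=\gamma(\bmu)$. The coefficient of $x^\gamma$ in $\Exp(-\ch\n)$ is $-t^{-d_\bmu}P(\M_\bmu,L)$.
\end{proposition}

\begin{proof}
Substitute $y^{\alpha_i}=(-t)^{-\deg e_i}x^{\gamma_i}$ in Theorem \ref{th:denominator}. By the PBW theorem, the left side becomes $\Exp(-\ch\n)$. Consider a term $\beta=\varrho-w\varrho+w\eta$ of class $\gamma$ on the right side.

Suppose $w\ne1$, and choose a real $\alpha_i$ with $w^{-1}\alpha_i<0$. Then
\[
(\gamma,\gamma_i)=1+(\varrho-\eta,\,-w^{-1}\alpha_i)\ge2 .
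\]
Both $\gamma$ and $\gamma_i$ are classes of simple modules, so $\gamma=\gamma_i$. Now $\varrho-w\varrho$ is a sum of $\ell(w)$ positive roots, one of which is $\alpha_i$, and $w\eta\ge\eta$. Hence $w$ is the reflection in $\alpha_i$ and $\eta=0$. The term is $-y^{\alpha_i}$.

Suppose $w=1$. Replace each generator in $\eta$ which comes from some $\Delta_{h*}\mathcal{IC}(\mathcal S_\delta)$ by $h$ copies of the isotropic class $\delta$. This writes $\gamma=\delta_1+\dots+\delta_u$, where the $\delta_s$ are pairwise orthogonal classes of simple modules of positive rank. Direct sums of the corresponding local systems form a subset of $\M_\bmu$ of dimension
\[
\sum_s\big(2-(\delta_s,\delta_s)\big)=2u-(\gamma,\gamma)=d_\bmu+2(u-1).
\]
Since $\dim\M_\bmu=d_\bmu$, we get $u=1$.

So the only terms of class $\gamma$ are the $-y^{\alpha_i}$, with $e_i$ in the basis of $H^*(\mathcal{IC}(\M_\bmu)\otimes L^{-1})$. Poincar\'e duality finishes the proof.
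\end{proof}

\subsection{Filtered local systems}\label{ss:filtered}
Write $\n=\n_0\oplus\n_+$, according to whether the rank is zero or positive. By Lemma \ref{lem:simples}, $\n_0$ is a sum of copies of the positive part of $\mathfrak{sl}_n$, one for each $\sigma^j_i$. Therefore
\begin{equation}\label{eq:weyl}
\Exp(-\ch\n_0)=\prod_j\ \prod_{b<b',\ \sigma_{j,b}=\sigma_{j,b'}}(1-x_{j,b'}/x_{j,b}).
\end{equation}

Let $\mathfrak F_\gamma\subset\mathfrak M_\gamma$ be the open substack where $T=0$. It classifies local systems with flags $V=V_{j,0}\supset V_{j,1}\supset\cdots$ such that $(M_j-\sigma_{j,b})V_{j,b-1}\subset V_{j,b}$.

Let $\mathfrak N$ be the stack of $k$ vector spaces, each with an endomorphism, whose characteristic polynomials are those prescribed by $\gamma$. It is a product of nilpotent cones modulo conjugation. Let $\mathfrak{Loc}\to\mathfrak N$ be the stack of local systems with these local characteristic polynomials. Then $\mathfrak F_\gamma\to\mathfrak{Loc}$ is the base change of a product of partial Springer resolutions $\widetilde{\mathfrak N}_\gamma\to\mathfrak N$. We keep the notation $K_\gamma$ for the associated complex on $\mathfrak N$.

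\begin{proposition}\label{prop:filtered}
One has
\[
\sum_\gamma t^{(\gamma,\gamma)}Q(\mathfrak F_\gamma)\,x^\gamma=\Exp\Big(\frac{\ch\n_+}{1-t^{-2}}\Big).
\]
\end{proposition}

\begin{proof}
The map $\mathfrak M_\gamma\to\mathfrak{Loc}$ is the base change of $\pi:\mathfrak{Leg}_\gamma\to\mathfrak N$, where $\mathfrak{Leg}_\gamma$ classifies the $k$ legs alone. Stratify $\mathfrak{Leg}_\gamma$ by the class $\tau$ of $T$, and call $E$ the quotient by $T$. Extensions of $E$ by $T$ are governed by the complex
\[
\bigoplus_{j,b}\Hom(E_{j,b},T_{j,b})\to\bigoplus_{j,b,\pm}\Hom(E_{j,b\pm1},T_{j,b})\to\bigoplus_{j,b}\Hom(E_{j,b},T_{j,b}),
\]
whose second map is the linearized relation. Its Euler characteristic is $(\tau,\gamma-\tau)$. The trace pairing identifies the dual of its last cohomology group with $\Hom(T,E)$. This is zero, because $T$ has rank zero and the maps $\psi$ are injective on $E$. Hence the stratum is a vector bundle stack of rank $-(\tau,\gamma-\tau)$ over $\mathfrak M_\tau\times\widetilde{\mathfrak N}_{\gamma-\tau}$. Its contribution to $\pi_!\Q$ is
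\[
H_c^*(\mathfrak M_\tau)\otimes K_{\gamma-\tau}\,[2(\tau,\gamma-\tau)] .
\]

In rank zero, the maps $\phi$ fall into finitely many orbits with connected stabilizers, and the relations are affine in $\psi$. So $H_c^*(\mathfrak M_\tau)$ is even. By (S2), all the connecting maps of the stratification vanish, and $\pi_!\Q$ is the direct sum of the contributions of the strata.

Pull this decomposition back to $\mathfrak{Loc}$, tensor with $L$ and take $H_c^*$. We find
\[
t^{(\gamma,\gamma)}Q(\mathfrak M_\gamma)=\sum_{|\tau|=0}t^{(\tau,\tau)}Q(\mathfrak M_\tau)\cdot t^{(\gamma-\tau,\gamma-\tau)}Q(\mathfrak F_{\gamma-\tau}).
\]
It remains to divide \eqref{eq:PBW} by its rank zero part.
\end{proof}

\section{Counting parabolic bundles with a character of the determinant}\label{s:count}

\subsection{Notations and untwisted counts}\label{ss:untwisted}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $\F_q$, with distinct rational points $p_1,\dots,p_k$. Its function field is $F$, and its ring of adeles is $\mathbb A$. Let $\chi$ be a character of $\Pic(C)$ such that
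\[
\chi(\mathcal O(p_j))=1\ \text{ for all }j,\qquad\chi|_{\Pic^0(C)}\ \text{ has order }m.
\]
In particular $\chi^m=1$. Over $\F_{q^s}$ we use the composite of $\chi$ with the norm, which has the same properties.

A \emph{parabolic bundle} of class $\gamma$ is a vector bundle $E$ with a decreasing flag in each fibre $E_{p_j}$, whose graded pieces have dimensions $\gamma_{j,1},\gamma_{j,2},\dots$. In this section the flags have arbitrary length, and $X_j=(x_{j,1},x_{j,2},\dots)$. Write $E\le0$ if $E$ has no subsheaf of positive degree, and put
\[
\omega(E)=\chi(\det E)\,z^{-\deg E}.
\]
For a partition $\rho$ let
\[
Z^\chi_\rho(z)=\sum_{(E,\theta)}\frac{\omega(E)}{|\Aut(E,\theta)|},
\]
where $E\le0$ is a vector bundle and $\theta$ is a nilpotent endomorphism with Jordan blocks $\rho$ at the generic point. Let $Z_\rho^\chi[X]$ be the same sum over parabolic bundles, with $\theta$ preserving the flags and with the additional weight $x^\gamma$.

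\begin{theorem}[Schiffmann, Mellit]\label{th:SM}
Let $\alpha_1,\dots,\alpha_g,q/\alpha_1,\dots,q/\alpha_g$ be the Frobenius eigenvalues of $C$, and let $p(u)=\prod_{i=1}^g(1-u/\alpha_i)$. Then:
\begin{enumerate}
\item[(a)] $Z^1_\lambda[X]=Z^1_\lambda(z)\prod_j\Ht_\lambda[X_j;z,q]$.
\item[(b)] If $\lambda$ has at most $n$ parts, then
\[
Z^1_\lambda(z)=f\big(z^{\lambda_1}q^{1-n},z^{\lambda_2}q^{2-n},\dots,z^{\lambda_n}\big)\,\frac{\prod_{i=1}^gN_\lambda(\alpha_i^{-1})}{N_\lambda(1)},
\]
where $f(u_1,\dots,u_n)$ is the rational function
\[
\prod_i\frac{p(1)}{p(u_i)}\sum_{w\in\mathfrak S_n}w\Big\{\prod_{i>j}\frac{p(u_i/u_j)}{(1-u_i/u_j)\,p(qu_i/u_j)}\prod_{i>j+1}\Big(1-q\frac{u_i}{u_j}\Big)\prod_{i\ge2}(1-u_i)\Big\}.
\]
For $g=0$ one has $f=1$.
\end{enumerate}
\end{theorem}

Part (a) is the factorization theorem of \cite[\S5]{Me3}. Part (b) is Schiffmann's formula \cite{Sch,MoS}, applied to dual bundles, in the form obtained in \cite[\S\S3--5]{Me2}.

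\subsection{A vanishing lemma}

\begin{lemma}\label{lem:vanishing}
Let $\chi_1,\dots,\chi_s$ be characters of $\Pic(C)$, not all trivial on $\Pic^0(C)$. Consider flags of subbundles $0=E_0\subsetneq\dots\subsetneq E_s=E$ with prescribed ranks and degrees. Then
\[
\sum_{E_\bullet\,:\,E\le0}\frac1{|\Aut E_\bullet|}\prod_i\chi_i(\det E_i/E_{i-1})=0 .
\]
\end{lemma}

\begin{proof}
The sum is finite, since the bundles $E\le0$ of given rank and degree form a bounded family.

Assume first that the flags are complete. Then there are finitely many $E_\bullet$ even without the condition $E\le0$. The subbundles of positive degree of a bundle $E$ form a finite poset, which is empty exactly when $E\le0$. Otherwise let $E^+$ be a subbundle of maximal degree. For every $G$ in the poset, $\deg(G\cap E^+)\ge\deg G$. So the inclusions $G\supset G\cap E^+\subset E^+$ contract the poset. The indicator function of the condition $E\le0$ is therefore
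\[
\sum_{h\ge0}(-1)^h\,\#\{G_1\subsetneq\dots\subsetneq G_h\subset E\text{ subbundles of positive degree}\}.
\]

Insert this expression in the sum. Group the terms by the ranks and degrees of the $G_i$, and by the relative position of the two flags at the generic point. The common stabilizer of two such flags is a group $H=T\ltimes U$, with $T$ a split maximal torus of $\GL_s$ and $U$ unipotent. Each group of terms is an integral over $H(F)\backslash\mathcal D$, where $\mathcal D\subset\GL_s(\mathbb A)$ is defined by the degree conditions.

Let $H^1\subset H(\mathbb A)$ be the unimodular subgroup where all the coordinates in $T$ have degree zero. Left multiplication by $H^1$ preserves $\mathcal D$. It multiplies the integrand by the character of $H^1$ defined by $(\chi_1,\dots,\chi_s)$, which is non-trivial. Integrating first over the compact space $H(F)\backslash H^1$ gives zero.

The general case follows by descending induction on the length of the flag. Suppose $E_i/E_{i-1}$ has rank $r\ge2$. The number of line subbundles of degree $-N$ in a bundle of rank $r$ is asymptotic to $cq^{rN}$, where $c>0$ depends only on the rank and degree of the bundle. Indeed, Riemann--Roch counts the subsheaves of rank one. Passing to saturated ones divides the generating series by the zeta function of $C$, which has no zero or pole in the closed disc of radius $q^{-r}$.

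Refine the flag by such a line subbundle of $E_i/E_{i-1}$, and use $\chi_i$ on both new steps. The refined sum vanishes by induction. Divide it by $cq^{rN}$ and let $N\to\infty$.
\end{proof}

\subsection{Twisted count of nilpotent endomorphisms}
For a character $\chi'$ of $\Pic(C)$, let $\mathcal L(\chi',u)=\sum_{D\ge0}\chi'(\mathcal O(D))u^{\deg D}$.

\begin{proposition}\label{prop:twisted}
The series $Z^\chi_\rho[X]$ vanishes unless $\rho=m\lambda$ for some partition $\lambda$. In that case it equals
\[
Z^1_\lambda(z^m)\ \prod_{\square\in\lambda}\prod_{b=1}^{m-1}q^{(g-1)(2l+1)}\mathcal L\big(\chi^{-b},q^{-1-l}z^{ma+b}\big)\ \prod_j\Ht_{m\lambda}[X_j;z,q].
\]
\end{proposition}

\begin{proof}
The first two steps follow Schiffmann's stratification \cite{Sch}, keeping track of determinants. Write $\langle G,G'\rangle=\dim\Hom(G,G')-\dim\Ext^1(G,G')$.

\emph{Step 1: chains of subsheaves.} A pair $(E,\theta)$ gives a chain $G_1\supset G_2\supset\cdots$, where
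\[
G_c=\theta^{c-1}(\ker\theta^c)\simeq\ker\theta^c/\ker\theta^{c-1}
\]
has rank $r_c=\rho'_c$. We have $\omega(E)=\prod_c\omega(G_c)$, and $E\le0$ if and only if $G_1\le0$. We claim that the groupoid of pairs with a given chain has mass $q^{-\sum_c\langle G_{c+1},G_c\rangle}$.

The pair $(E',\theta')$ induced on $E'=E/G_1$ has chain $G_2\supset G_3\supset\cdots$. To recover $(E,\theta)$ from it, one needs an extension $E$ of $E'$ by $G_1$, and a lift $E'\to E$ of $\theta'$ which restricts to the given inclusion on $\ker\theta'=G_2$. Extensions with a lift are classified by $\Ext^1(\operatorname{Cone}\theta',G_1)$, and have automorphism group $\Hom(\coker\theta',G_1)$. On a curve there is an exact sequence
\[
0\to\Ext^1(\coker\theta',G_1)\to\Ext^1(\operatorname{Cone}\theta',G_1)\to\Hom(\ker\theta',G_1)\to0 .
\]
The sheaves $\coker\theta'$ and $G_2$ have the same rank and degree. So this step has mass $q^{-\langle G_2,G_1\rangle}$, and the claim follows by induction. Thus
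\[
Z_\rho^\chi(z)=\sum_{G_\bullet\,:\,G_1\le0}\frac{q^{-\sum_c\langle G_{c+1},G_c\rangle}}{|\Aut G_\bullet|}\prod_c\omega(G_c).
\]
Let $\Pi^\chi_\rho(z)$ be the part of this sum in which all the $G_c$ are subbundles of $G_1$.

\emph{Step 2: saturation.} Fix the saturations of the $G_c$, and refine them to a complete flag of $G_1$. For $c\ge2$ and $1\le s\le r_c$, the inclusion of graded pieces $\operatorname{gr}_sG_c\subset\operatorname{gr}_sG_{c-1}$ defines an effective divisor $D_{s,c}$. Given $G_{c-1}$ and these divisors, the Hermite normal form shows that there are $\prod_sq^{(r_c-s)\deg D_{s,c}}$ choices for $G_c$.

The divisor $D=D_{s,c}$ twists $\det G_{c'}$ by $-D$ for $c\le c'\le\rho_s$. By Riemann--Roch, the coefficient of $\deg G_{c'}$ in the exponent of $q$ is $r_{c'-1}-r_{c'+1}$. So the sum over $D$ contributes the factor $\mathcal L(\chi^{-a},q^uz^a)$, where
\[
a=\rho_s-c+1,\qquad u=r_{\rho_s}+r_{\rho_s+1}-s-r_{c-1}.
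\]
The involution $s^*=r_{\rho_s}+r_{\rho_s+1}+1-s$ reverses the order of the rows of any given length. The box $(s^*,c-1)$ has arm $a$ and leg $-1-u$. Every box with positive arm occurs once in this way. Hence
\begin{equation}\label{eq:period}
Z^\chi_\rho(z)=\Pi^\chi_\rho(z)\prod_{\square\in\rho,\ a>0}\mathcal L(\chi^{-a},q^{-1-l}z^a).
\end{equation}

\emph{Step 3: comparison with the untwisted count.} In $\Pi_\rho^\chi$, the character appears as $\prod_c\chi^c(\det G_c/G_{c+1})$. The rank of $G_c/G_{c+1}$ is the multiplicity of $c$ in $\rho$. By Lemma \ref{lem:vanishing}, $\Pi^\chi_\rho=0$ unless $\rho=m\lambda$.

A chain of subbundles for $m\lambda$ is a chain for $\lambda$ with each term repeated $m$ times. Since $\chi^m=1$ and $\sum_c(\lambda'_c)^2=\sum_{\square\in\lambda}(2l+1)$, we get
\[
\Pi^\chi_{m\lambda}(z)=\Pi^1_\lambda(z^m)\prod_{\square\in\lambda}q^{(m-1)(g-1)(2l+1)}.
\]
A box of $\lambda$ with arm $a$ and leg $l$ gives $m$ boxes of $m\lambda$, with leg $l$ and arms $ma+b$ for $0\le b<m$. Comparing \eqref{eq:period} for $(\chi,m\lambda,z)$ and for $(1,\lambda,z^m)$ proves the proposition without flags.

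\emph{Step 4: flags.} It remains to extend Theorem \ref{th:SM}(a) to $\chi$. Fix a nilpotent matrix $\theta$ of type $\rho$. Its centralizer $\mathcal Z$ surjects onto the parabolic subgroup of $\GL(\ker\theta)$ which preserves the spaces $\ker\theta\cap\operatorname{im}\theta^c$. The kernel $U$ of this surjection is unipotent.

Fix a chain of subbundles, and identify its generic fibre with this flag in $\ker\theta$. For a place $v$, let $\mathcal Y_v$ be the set of $\theta$-stable lattices $\Lambda\subset F_v^{|\rho|}$ with $\Lambda\cap\ker\theta=G_{1,v}$. The pairs $(E,\theta)$ with this saturated chain form the groupoid $U(F)\backslash\prod'_v\mathcal Y_v$. Their contribution to $Z^\chi_\rho(z)$ is
\[
\operatorname{vol}\big(U(F)\backslash U(\mathbb A)\big)\prod_v\ \sum_{\Lambda\in U(F_v)\backslash\mathcal Y_v}\frac{\omega_v(\Lambda)}{\operatorname{vol}(\operatorname{Stab}_{U(F_v)}\Lambda)},
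\]
where $\omega=\prod_v\omega_v$.

Adding flags inserts, at each $v=p_j$, the generating function of $\theta$-stable flags in the fibre of $\Lambda$. This multiplies the contribution by a ratio of two local sums. The ratio does not involve $\chi$, because $\chi(\mathcal O(p_j))=1$. It does not depend on the chain either. Indeed, $\mathcal Z(F_v)$ acts transitively on lattices in $\ker\theta$ by the Iwasawa decomposition, and it rescales the two local sums by the same factor. So $Z_\rho^\chi[X]$ is $Z_\rho^\chi(z)$ times a factor independent of $\chi$. Theorem \ref{th:SM}(a) identifies this factor.
\end{proof}

\subsection{Indecomposable parabolic bundles}\label{ss:indecomposable}
We now regard each count as a sequence, indexed by the degree $s$ of the extension $\F_{q^s}$.

\begin{notations}
Let $R$ be the $\Q$-algebra of sequences generated by the $(c^s)_{s\ge1}$ with $c\in\C^*$ and $|c|\in q^{\Z/2}$, and by the inverses of the $(1-c^s)_{s\ge1}$ with $|c|\ne1$. Its Adams operators are $(c_s)\mapsto(c_{rs})$. Geometric sequences are linearly independent, so there is a ring morphism
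\[
\wt:R\to\Q(t),\qquad(c^s)_s\mapsto t^{2\log_q|c|}.
\]
It commutes with the Adams operators.
\end{notations}

Let $\mathcal I$ be a Galois-stable set of indecomposable parabolic bundles over $\overline\F_q$. Let $A_{\mathcal I}$ be the sequence of the sums of $\omega(E)x^\gamma$ over the members of $\mathcal I$ defined over $\F_{q^s}$. Summing over the parabolic bundles whose geometric indecomposable summands lie in $\mathcal I$, one has
\begin{equation}\label{eq:KS}
\sum_E\frac{|\mathrm{Nil}\,E|}{|\Aut E|}\,\omega(E)x^\gamma=\Exp\frac{A_{\mathcal I}}{q-1},\qquad
\sum_E\frac{|\End E|}{|\Aut E|}\,\omega(E)x^\gamma=\Exp\frac{qA_{\mathcal I}}{q-1}.
\end{equation}
Here $\mathrm{Nil}\,E$ is the set of nilpotent endomorphisms.

This is the usual Krull--Schmidt computation \cite[\S2]{Sch}, which applies because the weight is multiplicative in direct sums. An indecomposable over $\F_q$ with residue field $\F_{q^r}$ is a Galois orbit of $r$ absolutely indecomposable bundles. Its determinant is the norm of the determinant of any one of them. If its weight is $u$, it contributes the factor $\exp\sum_{h\geq 1}u^h/(h(q^{rh}-1))$ to the first sum. It contributes the same factor, with $q^ru$ in place of $u$, to the second. Multiplying these factors gives \eqref{eq:KS}.

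Let $A_{\gamma,e}\in\Q(t)$ be the image under $\wt$ of $\sum_E\chi(\det E)$, where $E$ runs over the absolutely indecomposable parabolic bundles of class $\gamma$ and degree $-e$. The proof below shows that this sequence lies in $R$.

\begin{theorem}\label{th:kac}
For all $n\ge1$ and $e\in\Z$, one has $\sum_{|\gamma|=n}A_{\gamma,e}\,x^\gamma=\HH_{m,n,e}(t)$.
\end{theorem}

\begin{proof}
All series are truncated above rank $n$. For $0<b<m$, Weil's theorem says that $\mathcal L(\chi^{-b},u)$ is a polynomial of degree $2g-2$ whose inverse roots have absolute value $\sqrt q$. Its image under $\wt$ is $(1-tu)^{2g-2}$. By Proposition \ref{prop:twisted} and Theorem \ref{th:SM}(b), the series $\sum_\rho Z_\rho^\chi[X]$ has coefficients in $R$. Its image under $\wt$ is
\[
\Omega'=\sum_\lambda\bar f(u^\lambda)\,\mathcal H_{m,\lambda}\prod_j\Ht_{m\lambda}[X_j;z,t^2],\qquad u^\lambda=\big(z^{m\lambda_i}t^{2(i-n)}\big)_{1\le i\le n},
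\]
where $\bar f$ is $f$ at $q=t^2$ and $\alpha_i=t$. We first prove the theorem with $\Omega'$ in place of $\Omega_m$, and then remove $\bar f$.

\emph{Step 1: periodicity.} A gap larger than $2g-2+k$ between consecutive Harder--Narasimhan slopes of the underlying bundle splits a parabolic bundle. So the indecomposables of given class and degree form a bounded family, and they all satisfy $E\le0$ when $e$ is large. By \eqref{eq:KS}, for large $e$ the coefficient of $x^\gamma z^e$ in $(t^2-1)\Log\Omega'$ is $A_{\gamma,e}$.

Tensoring with $\mathcal O(-p_1)$ shows that $A_{\gamma,e}$ has period $|\gamma|$ in $e$. As $\Omega'$ is symmetric, it follows that for every $e$, $A_{\gamma,e}$ is symmetric in the entries of $\gamma$ at each puncture. The Hecke modification along the first step of the flag at $p_j$ is an equivalence of categories. It permutes these entries cyclically, adds $\gamma_{j,1}$ to $e$, and preserves $\chi(\det E)$. Hence $A_{\gamma,e}$ has period $\delta=\gcd(\gamma_{j,b})$, and
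\begin{equation}\label{eq:poles}
[x^\gamma]\,(t^2-1)\Log\Omega'=\frac{\sum_{e=0}^{\delta-1}A_{\gamma,e}z^e}{1-z^\delta}+(\text{a polynomial in }z).
\end{equation}
The residues in Definition \ref{def:kernel}, applied to $\Omega'$, thus give $A_{\gamma,e}$.

It is now enough to show that $\Omega_m/\Omega'$ is regular at every root of unity $z=\zeta$. Indeed, this ratio has constant term $1$, so its plethystic logarithm is then also regular at every root of unity. The next two steps give a version of \cite[Lemma 5.1]{Me2} at all roots of unity.

\emph{Step 2: $\bar f$ is regular and non-zero at each point $u^\lambda|_{z=\zeta}$.} At such a point, $u_i$ is $t^{2(i-n)}$ times a root of unity, so no denominator vanishes. For $g=0$ we have $\bar f=1$. For $g\ge1$, let $t\to\infty$. The prefactor of $\bar f$ tends to $1$, and so does the term of the order-reversing permutation.

In any term, a pair $i>j$ whose ratio $u_{w(i)}/u_{w(j)}$ tends to $0$ gives a bounded factor. A pair whose ratio tends to $\infty$ gives $O(t^{2-2g})$ if $i>j+1$, and $O(t^{-2-2g})$ if $i=j+1$. Every permutation other than the order-reversing one has a pair of the last kind. Thus $\bar f\to1$.

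\emph{Step 3: Macdonald operators.} Substitute $X_1=(1-t^{-2})(y_1+\dots+y_n)$. This is injective in degrees at most $n$ and does not involve $z$. It turns $\Ht_{m\lambda}[X_1;z,t^2]$ into a multiple of the Macdonald polynomial $P_{m\lambda}(y;z,t^{-2})$. Let $T_i$ be the shift $y_i\mapsto zy_i$. By \cite[VI.3--4]{Mac}, the operators
\[
D_r=t^{-r(r-1)}\sum_{|I|=r}\ \prod_{i\in I,\,i'\notin I}\frac{t^{-2}y_i-y_{i'}}{y_i-y_{i'}}\ \prod_{i\in I}T_i
\]
act on this polynomial with eigenvalues $e_r(u^\lambda)$.

Let $h$ be the order of $\zeta$. By \eqref{eq:poles}, the coefficient of $x^\gamma$ in the ordinary logarithm $\log\Omega'$ also lies in $(1-z^\delta)^{-1}\Q(t)[z]$. So $\log\Omega'$ has at most a simple pole at $\zeta$, and all exponents in its residue are divisible by $h$. The residue is therefore a polynomial in the power sums $p_{hr}$. After our substitution it is invariant under each $y_i\mapsto\zeta y_i$.

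Consequently $(T-1)\log\Omega'$ is regular at $\zeta$ for every monomial $T$ in the $T_i$, and so is $T\Omega'/\Omega'$. A polynomial $D$ in $D_1,\dots,D_n$ over $\C(t)$ is a combination of such monomials, with coefficients in $\C(t,y,z)$ that are regular along $z=\zeta$. Hence $D\Omega'/\Omega'$ is regular at $\zeta$.

The coordinates of $u^\lambda|_{z=\zeta}$ have strictly increasing degrees in $t$. So $\mathfrak S_n$ acts freely on these finitely many points, and distinct points lie in distinct orbits. By Step 2 and the Chinese remainder theorem, some symmetric polynomial over $\C(t)$ agrees with $1/\bar f$ at all of them to any prescribed order. For the corresponding operator $D$, the difference $D\Omega'-\Omega_m$ vanishes at $\zeta$ to as high an order as we wish. Thus $\Omega_m/\Omega'$ is regular at $\zeta$.
\end{proof}

\section{Computation of the intersection cohomology}\label{s:computation}

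\subsection{Riemann--Hilbert correspondence and purity}
We return to the notations of \S\ref{ss:modules}. Let $\gamma$ be a class of rank at most $n$ with non-negative entries, and put $e(\gamma)=\sum\gamma_{j,b}\xi_{j,b}$. Let $\mathfrak C_\gamma$ be the stack of parabolic bundles of class $\gamma$ on $\Sigma$ with a logarithmic connection whose residue at $p_j$ preserves the flag and acts by $\xi_{j,b}$ on its $b$-th graded piece.

By the parabolic Weil criterion \cite[Theorem 7.1]{CB} (see also \cite{FSS}), a parabolic bundle $E$ has such a connection if and only if
\begin{equation}\label{eq:weil}
\deg E'=-e(\gamma')\quad\text{for every direct summand $E'$, where $\gamma'$ is its class.}
\end{equation}
By Serre duality and Riemann--Roch, these connections then form an affine space of dimension $\dim\End E-(\gamma,\gamma)/2$. Since indecomposables of given class and degree are bounded, $\mathfrak C_\gamma$ is of finite type.

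No two distinct exponents at a puncture differ by an integer. Deligne's extension \cite{Del} therefore identifies $\mathfrak C_\gamma$ analytically with $\mathfrak F_\gamma$. More precisely, after framing at a base point it gives an equivariant analytic isomorphism. The map $(\C^*)^{2g}\to\Pic^0(\Sigma)$ is a homotopy equivalence. So $L$ corresponds to the pullback, under $E\mapsto\det E\otimes\mathcal O(-(\deg E)p_1)$, of a local system of order $m$ on $\Pic^0(\Sigma)$. We still call it $L$. Thus
\[
Q(\mathfrak F_\gamma)=Q(\mathfrak C_\gamma).
\]
Cohomology with coefficients in $L$ is an eigenspace in the cohomology of a cyclic cover, so it has a weight filtration.

\begin{proposition}\label{prop:pure}
The space $H^r_c(\mathfrak C_\gamma,L)$ is pure of weight $r$.
\end{proposition}

\begin{proof}
As in \S\ref{ss:filtered}, forgetting the flags is a base change of a product of partial Springer resolutions, now along the residue map. By (S1) we may assume that the flags are complete, that is, $\gamma_{j,b}\in\{0,1\}$.

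Two distinct non-zero classes with entries in $\{0,1\}$ are never proportional. We can therefore choose rational parabolic weights for which semistability implies stability in every such class. Stratify $\mathfrak C_\gamma$ by the Harder--Narasimhan type of the parabolic connection.

Extensions of a parabolic connection $E''$ by another one $E'$ are governed by the hypercohomology of the parabolic de Rham complex of $\mathcal Hom(E'',E')$. By Serre duality, its second hypercohomology group is dual to the space of morphisms $E'\to E''$. This vanishes when the slopes of $E'$ exceed those of $E''$. So each stratum is an iterated vector bundle stack over a product of stacks of stable connections. Each factor is a $\C^*$-gerbe over a smooth moduli space $N$, and $L$ is pulled back from the product of these spaces. By the long exact sequences of the stratification, it suffices to show that $H_c^*(N,L)$ is pure.

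For this we use the standard deformation to Higgs bundles. Let $N_{\mathrm{Hod}}$ be the quasi-projective moduli space of stable parabolic $\hbar$-connections of the same class and degree, with exponents $\hbar\xi_{j,b}$ \cite{Ina,Alf}. It is smooth over the $\hbar$-line. Indeed, the obstruction space is one-dimensional and is detected by the trace, and the determinant is unobstructed.

Rescaling the connection defines a $\C^*$-action. Limits at $0$ exist by semistable reduction \cite{Sim,CFW}. The fixed locus is closed in the zero fibre of the Hitchin map, so it is projective \cite{Yok}. In other words, $N_{\mathrm{Hod}}$ is semiprojective. So is its pullback along the isogeny of $\Pic^0(\Sigma)$ which trivializes $L$.

If a semiprojective variety has a smooth equivariant map to the line, with positive weight on the line, then the fibres have pure cohomology \cite[Corollary 1.3.3]{HRV}. We apply this to the fibre $\hbar=1$ and use Poincar\'e duality.
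\end{proof}

\subsection{Computation of the Poincar\'e polynomial}

\begin{theorem}\label{th:stack}
In ranks at most $n$,
\[
\sum_\gamma t^{(\gamma,\gamma)}Q(\mathfrak F_\gamma)\,x^\gamma=\Exp\Big(\frac{\BB_m}{1-t^{-2}}\Big).
\]
\end{theorem}

For $m=1$, this is the Poincar\'e series specialization of the conjecture in \cite{Sco}.

\begin{proof}
By Proposition \ref{prop:pure}, $Q(\mathfrak F_\gamma)$ equals
\[
\sum_{r,w}(-1)^r\dim\operatorname{gr}^W_wH_c^r(\mathfrak C_\gamma,L)\,t^w.
\]
This expression is additive over stratifications. We may therefore compute it on the constructible set of parabolic bundles satisfying \eqref{eq:weil}. The part where $\dim\End E=h$ is counted with the factor $t^{2h-(\gamma,\gamma)}$.

Inside a stack of finite type, this constructible set is the complement of the images of finitely many direct sum maps. So it spreads out, with the same description in terms of classes and degrees of summands. Spread out also $\Sigma$, the $p_j$ and $L$, and specialize to a finite field in such a way that the finitely many weight series involved are unchanged.

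The trace function of $L$, normalized at the origin, is a character $\chi$ of order $m$ of $\Pic^0(C)$. Extend it by $\chi(\mathcal O(p_1))=1$. After an extension of degree $m$ of the ground field, the conditions of \S\ref{ss:untwisted} hold.

By the Grothendieck trace formula, the left side of the theorem is now the image under $\wt$ of
\[
\sum_E\frac{|\End E|}{|\Aut E|}\,\chi(\det E)\,x^\gamma,
\]
where $E$ runs over the parabolic bundles satisfying \eqref{eq:weil}. By \eqref{eq:KS} at $z=1$, this image is
\[
\Exp\Big(\frac{t^2}{t^2-1}\sum_{\gamma\neq0\,:\,e(\gamma)\in\Z}A_{\gamma,e(\gamma)}\,x^\gamma\Big).
\]
Under the substitution $X_j=\sum_iX_{j,i}$, a symmetric function $G$ becomes $\sum_\bmu\langle s_{\bmu'},G\rangle S_{\bmu'}$. Every monomial $x^\gamma$ of $S_{\bmu'}$ has $e(\gamma)=e(\bmu)$. So Theorem \ref{th:kac} identifies the inner sum with $\BB_m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:GL} and \ref{th:twisted}]
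Take $n=|\bmu|$. Proposition \ref{prop:filtered} and Theorem \ref{th:stack} give $\ch\n_+=\BB_m$ in ranks at most $n$. By Proposition \ref{prop:coefficient} and \eqref{eq:weyl}, $-t^{-d_\bmu}P(\M_\bmu,L)$ is the coefficient of $x^{\gamma(\bmu)}$ in
\[
\Exp(-\BB_m)\prod_j\ \prod_{b<b',\ \sigma_{j,b}=\sigma_{j,b'}}(1-x_{j,b'}/x_{j,b}).
\]
For a symmetric polynomial $G$ and a partition $\lambda$, the coefficient of $x^\lambda$ in $G\prod_{b<b'}(1-x_{b'}/x_b)$ is $\langle s_\lambda,G\rangle$. Applying this in each alphabet $X_{j,i}$, the coefficient above is $\langle S_{\bmu'},\Exp(-\BB_m)\rangle$. This proves Theorem \ref{th:twisted}, and Theorem \ref{th:GL} is the case $m=1$.
\end{proof}

\begin{remark}\label{rem:simple}
The series $\BB$ also determines the simple types, by induction on the dimension vector. Take $L$ trivial and $\gamma=\gamma(\bmu)$. Then $\BB$ gives the graded dimension of $\n_\gamma$. Theorem \ref{th:denominator}, applied to the generators of smaller dimension vector, gives that of $[\n,\n]_\gamma$. The type $\bmu$ is simple exactly when these differ and $\gamma$ is not a proper multiple of the class of an isotropic simple module. Such multiples are excluded by the dimension count in Proposition \ref{prop:coefficient}.
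\end{remark}

\subsection{The special linear group}

\begin{proof}[Proof of Corollary \ref{cor:SL}]
Multiplying the $A_i$ and $B_i$ by scalars defines a map $\M_\bmu^{\SL}\times(\C^*)^{2g}\to\M_\bmu$. It is the base change, along $\det$, of the $n$-th power map of the torus. Hence
\[
IH_c^*(\M_\bmu^{\SL})\otimes H_c^*\big((\C^*)^{2g}\big)\simeq\bigoplus_{L^{\otimes n}\simeq\C}IH_c^*(\M_\bmu,L).
\]
It remains to use $P(\C^*)=t^2-t$ and to count the characters of order $m$ of $\Z^{2g}$.
\end{proof}

\begin{example}
Take $g\ge2$, $n=2$ and one puncture with the single eigenvalue $1$. Put $\varepsilon=1$ for the class of the identity, and $\varepsilon=-1$ for the regular unipotent class. Neither class is generic. The rank one part of $\BB$ is $(1-t)^{2g}s_1$, so
\[
t^{-d_\bmu}P(\M_\bmu)=\big\langle s_{\bmu'},\HH_2^{HLV}(1,t)\big\rangle-\tfrac12\big((1-t)^{4g}-\varepsilon(1-t^2)^{2g}\big).
\]
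For $m=2$ one has
\[
(t^2-1)[\Log\Omega_2]_2=\frac{(t-1)^g(t-z^2)^g(t-z)^{2g-2}}{1-z^2}\,(s_2+zs_{11}),
\]
and therefore
\[
t^{-d_\bmu}P(\M_\bmu,L)=\tfrac12(1-t)^{2g}\big((1-t)^{2g-2}+\varepsilon(1+t)^{2g-2}\big).
\]
In genus $2$, the dimensions of $IH^r(\M_\bmu^{\SL})$ for $r=0,1,2,\dots$ are
\[
1,0,1,0,17,0,17\quad(\varepsilon=1),\qquad\quad 1,0,1,4,1,4,2,34,1\quad(\varepsilon=-1).
\]
The first list is the case of a closed surface, and agrees with \cite{Mau}.
\end{example}

\begin{thebibliography}{DHS2}
\small
\bibitem[Alf]{Alf} D. Alfaya, \emph{Moduli space of parabolic $\Lambda$-modules over a curve}, arXiv:1710.02080.
\bibitem[Bal]{Bal} M. Ballandras, \emph{Intersection cohomology of character varieties for punctured Riemann surfaces}, J. \'Ec. polytech. Math. 10 (2023).
\bibitem[Bor]{Bor} R. Borcherds, \emph{Generalized Kac--Moody algebras}, J. Algebra 115 (1988).
\bibitem[BM]{BM} W. Borho, R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983).
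\bibitem[BCS]{BCS} T. Bozec, D. Calaque, S. Scherotzke, \emph{Calabi--Yau structures for multiplicative preprojective algebras}, arXiv:2102.12336.
\bibitem[BS]{BS} T. Bozec, O. Schiffmann, \emph{Counting absolutely cuspidals for quivers}, Math. Z. 292 (2019).
\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[CFW]{CFW} B. Collier, L. Fredrickson, R. Wentworth, \emph{Conformal limits for parabolic $\SL(n,\C)$-Higgs bundles}, arXiv:2407.16798.
\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES 100 (2004).
\bibitem[CBS]{CBS} W. Crawley-Boevey, P. Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006).
\bibitem[DHS1]{DHS1} B. Davison, L. Hennecart, S. Schlegel Mejia, \emph{BPS Lie algebras for totally negative 2-Calabi--Yau categories and nonabelian Hodge theory for stacks}, arXiv:2212.07668.
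\bibitem[DHS2]{DHS2} B. Davison, L. Hennecart, S. Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, arXiv:2303.12592.
\bibitem[Del]{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[FSS]{FSS} R. Fedorov, A. Soibelman, Y. Soibelman, \emph{Motivic Donaldson--Thomas invariants of parabolic Higgs bundles and parabolic connections on a curve}, SIGMA 16 (2020).
\bibitem[GO]{GO} P. Gothen, A. Oliveira, \emph{Topological mirror symmetry for parabolic Higgs bundles}, J. Geom. Phys. 137 (2019).
\bibitem[GWZ]{GWZ} M. Groechenig, D. Wyss, P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020).
\bibitem[HLV]{HLV} T. Hausel, E. Letellier, F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).
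\bibitem[HRV]{HRV} T. Hausel, F. Rodriguez-Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque 370 (2015).
\bibitem[HT]{HT} T. Hausel, M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003).
\bibitem[Ina]{Ina} M. Inaba, \emph{Moduli of parabolic connections on a curve and Riemann--Hilbert correspondence}, J. Algebraic Geom. 22 (2013).
\bibitem[KK]{KK} T. Kinjo, N. Koseki, \emph{Cohomological $\chi$-independence for Higgs bundles and Gopakumar--Vafa invariants}, arXiv:2112.10053.
\bibitem[Let]{Let} E. Letellier, \emph{Character varieties with Zariski closures of $\GL_n$-conjugacy classes at punctures}, Selecta Math. 21 (2015).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford, 1995.
\bibitem[MS]{MS} D. Maulik, J. Shen, \emph{Endoscopic decompositions and the Hausel--Thaddeus conjecture}, Forum Math. Pi 9 (2021).
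\bibitem[Mau]{Mau} M. Mauri, \emph{Intersection cohomology of rank two character varieties of surface groups}, arXiv:2101.04628.
\bibitem[Me1]{Me1} A. Mellit, \emph{Integrality of Hausel--Letellier--Villegas kernels}, Duke Math. J. 167 (2018).
\bibitem[Me2]{Me2} A. Mellit, \emph{Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)}, Invent. Math. 221 (2020).
\bibitem[Me3]{Me3} A. Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. 192 (2020).
\bibitem[MoS]{MoS} S. Mozgovoy, O. Schiffmann, \emph{Counting Higgs bundles and type $A$ quiver bundles}, Compos. Math. 156 (2020).
\bibitem[Ray]{Ray} U. Ray, \emph{A character formula for generalized Kac--Moody superalgebras}, J. Algebra 177 (1995); \emph{Automorphic forms and Lie superalgebras}, Springer, 2006, Chapter 2.
\bibitem[Sch]{Sch} O. Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. 183 (2016).
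\bibitem[Sco]{Sco} T. Scognamiglio, \emph{Cohomology of non-generic character stacks}, arXiv:2310.01306.
\bibitem[She]{She} S. Shen, \emph{Mirror symmetry for parabolic Higgs bundles via $p$-adic integration}, Adv. Math. (2024).
\bibitem[Shu]{Shu} C. Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.
\bibitem[Sim]{Sim} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. 522 (2010).
\bibitem[Yok]{Yok} K. Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. 33 (1993).
\end{thebibliography}

\end{document}
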